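\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\T}{\intercal}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Vol}{Vol}

\title{Overlap matrix concentration from one extra observation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Barbier's theorem that the overlap matrix of an optimal
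Bayesian inference model concentrates under a weak Gaussian perturbation. The
argument reveals one more noisy linear combination of the columns of the signal and
measures how far the posterior mean moves. This single quantity is small on average,
and it controls both the thermal and the quenched fluctuations. Only conditional
expectations and convexity are used. Under the original hypotheses, for a signal
with $n$ components and a perturbation of strength $s_n$, we bound the total
fluctuations by an explicit multiple of $(s_n^2n)^{-1/3}$. This implies the original
bound, of order $(s_n^4n)^{-1/6}$.
\end{abstract}

\section{Introduction}

Many proofs of replica symmetric formulas in high-dimensional inference need the
overlap between the signal and a posterior sample to be nearly deterministic
\cite{BM}. If the components of the signal are vectors, as in finite-rank tensor
estimation \cite{LBM} or in the committee machine \cite{Aubin}, this overlap is a
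matrix. Barbier \cite{Barbier} showed that it concentrates, on average over a small
Gaussian side channel, in every optimal Bayesian model with a bounded signal and a
self-averaging free energy.

The proof in \cite{Barbier} studies the gradient $\mathcal L$ of the Hamiltonian
with respect to the signal-to-noise matrix $\lambda$ of the side channel. The
concentration of $\mathcal L$ requires two derivatives of $\lambda^{1/2}$ and a
correction that makes the free energy concave. It is then transferred to the overlap
by several Gaussian integrations by parts, which are delicate because the overlap is
not symmetric. Mourrat \cite{Mourrat} treats the asymmetry along the same lines, and
Chen and Issa \cite{CI} build on the estimates of both papers. The work closest to
ours is that of Reeves \cite{Reeves}. He couples the noise in continuous time and
uses It\^o calculus, in the spirit of the pointwise information-estimation relations
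of \cite{VW}, to bound the fluctuations of the conditional mean of the overlap by
those of the free energy.

We keep Reeves' idea of comparing these two quantities directly, but do so in a
single discrete step. We reveal one extra observation and call $\Gamma$ the mean
squared displacement of the posterior mean. The expectation of $\Gamma$ is an
increment of a bounded function of $\lambda$, so its average over $\lambda$ is
small. Two inequalities, each proved in a few lines, then bound the thermal and the
quenched fluctuations in terms of $\Gamma$. Nothing is differentiated with respect
to $\lambda$. There is no integration by parts, stochastic calculus or I-MMSE
formula, and no result from the papers cited here is assumed.

Several ingredients have earlier sources. Raising the signal-to-noise ratio through
an independent observation is the incremental channel of Guo, Shamai and Verd\'u
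\cite{GSV}; see \cite{RPD} for matrix channels. Letting the gains from extra
observations telescope is the mechanism of the pinning lemma \cite{Montanari,RT},
applied to overlaps in \cite{LM}. Bounding a posterior covariance by the error of
the raw observation is taken from El Alaoui and Montanari's proof \cite{EM} of a
theorem of Eldan \cite{Eldan}. Finally, the upper bound in section~\ref{sec:incr} is
a weak special case of the Gaussian logarithmic Sobolev inequality \cite{Gross}, for
which convexity alone suffices. Our contribution is to show that these elementary
facts, applied to one observation, give the whole theorem.

Sections~\ref{sec:setting} and~\ref{sec:pert} describe the model and state the two
concentration theorems. Section~\ref{sec:proof} derives them from
Proposition~\ref{prop:key}, whose proof is in section~\ref{sec:key}.

\section{Optimal Bayesian inference with vector components}\label{sec:setting}

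\subsection{Setting}

We work in the generality of \cite{Barbier}. Given possibly random hyper-parameters
$\theta=(\theta_0,\theta_{\rm out})$, a signal $X\in[-S,S]^{n\times K}$, with $S>0$,
and observations $\widetilde Y$ are drawn as
\[
X\sim P_0(\,\cdot\,|\theta_0)\,,\qquad
\widetilde Y\sim P_{\rm out}(\,\cdot\,|X,\theta_{\rm out})\,.
\]
The prior $P_0$ and the likelihood $P_{\rm out}$ are arbitrary, and need not
factorize. Both are known to the statistician, as is $\theta$. The rows
$X_i\in\RR^K$ of $X$ are viewed as column vectors. We write $\|\cdot\|$,
$\|\cdot\|_{\rm F}$ and $\|\cdot\|_{\rm op}$ for the Euclidean, Frobenius and
operator norms, and $e_1,\dots,e_K$ for the standard basis of $\RR^K$.

Let $\cY$ denote all the data available to the statistician, including the side
information introduced in section~\ref{sec:pert}. The bracket $\langle-\rangle$
averages over independent samples $x,x^{(1)},x^{(2)}$ from the posterior, that is,
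from the law of $X$ given $\cY$. The overlap matrices are
\[
Q\equiv\frac1nX^\T x\,,\qquad Q^{(12)}\equiv\frac1n(x^{(1)})^\T x^{(2)}\,.
\]
We also set
\[
m\equiv\langle x\rangle\,,\qquad
R\equiv\langle Q^{(12)}\rangle=\frac1n m^\T m\,.
\]
The matrix $R$ is symmetric and depends only on the data.

\subsection{The Nishimori identity}

Optimality enters through the definition of the posterior: for bounded measurable
$g$,
\begin{equation}\label{eq:nishi}
\EE[g(X,\cY)\,|\,\cY]=\langle g(x,\cY)\rangle\,.
\end{equation}
This is the only form of the Nishimori identity that we need. Since
$\langle Q\rangle=X^\T m/n$, it gives in particular
\begin{equation}\label{eq:QR}
\EE[\langle Q\rangle\,|\,\cY]=R\,.
\end{equation}

\section{The Gaussian perturbation}\label{sec:pert}

For a symmetric positive definite $K\times K$ matrix $\lambda$, the side information
is
\[
Y_i=\lambda^{1/2}X_i+Z_i\,,\qquad 1\le i\le n\,,
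\]
where the $Z_i\sim\cN(0,I_K)$ are independent of each other and of
$(\theta,X,\widetilde Y)$. Thus $\cY=(\theta,\widetilde Y,Y)$. By Bayes' rule the
posterior is
\begin{equation}\label{eq:post}
\frac1{\cZ}\,dP_0(x|\theta_0)\,P_{\rm out}(\widetilde Y|x,\theta_{\rm out})
\exp\sum_{i=1}^n\Big(h_i^\T x_i-\frac12x_i^\T\lambda x_i\Big)\,,
\qquad h_i\equiv\lambda^{1/2}Y_i=\lambda X_i+\lambda^{1/2}Z_i\,,
\end{equation}
with $\cZ$ the normalizing constant. The free energy is the random variable
$F\equiv-\frac1n\ln\cZ$. The symbols $\EE$ and $\Var$ always refer to a fixed
$\lambda$.

Given $s_n\in(0,1]$, the perturbation ranges over
\[
\cD_{n,K}\equiv\big\{\lambda=\lambda^\T:\ \lambda_{kl}\in(s_n,2s_n)
\text{ for }k\ne l\,,\ \ \lambda_{kk}\in(2Ks_n,(2K+1)s_n)\text{ for all }k\big\}\,.
\]
In the coordinates $(\lambda_{kl})_{k\le l}$ this is a cube of side $s_n$. Its
elements are positive definite by diagonal dominance. We write $\PP_\lambda$ and
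$\EE_\lambda$ for the uniform distribution on the cube and its expectation. The
second theorem below makes the same assumption as \cite{Barbier}.

\begin{hypothesis}[Free energy concentration]\label{hyp}
There is a constant $C_f$ such that $\Var F\le C_f/n$ for all
$\lambda\in\cD_{n,K}$.
\end{hypothesis}

\subsection{Main results}

The first statement concerns fluctuations under the posterior. It holds without
Hypothesis~\ref{hyp}.

\begin{theorem}[Thermal fluctuations]\label{thm:thermal}
For all $n\ge1$ and $s_n\in(0,1]$,
\begin{align}
\EE_\lambda\EE\big\langle\|Q-\langle Q\rangle\|_{\rm F}^2\big\rangle
&\le\frac{2K^2S^3}{\sqrt{s_nn}}\,,\label{eq:th1}\\
\EE_\lambda\EE\big\langle\|Q-\langle Q^{(12)}\rangle\|_{\rm F}^2\big\rangle
&\le\frac{4K^2S^3}{\sqrt{s_nn}}\,.\label{eq:th2}
\end{align}
\end{theorem}

The main theorem also accounts for the randomness of the data.

\begin{theorem}[Total fluctuations]\label{thm:total}
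For all $n\ge1$ and $s_n\in(0,1]$, Hypothesis~\ref{hyp} implies
\[
\EE_\lambda\EE\big\langle\|Q-\EE\langle Q\rangle\|_{\rm F}^2\big\rangle
\le\frac{4K^2\,(32C_f+9S^4+S^3)}{(s_n^2n)^{1/3}}\,.
\]
\end{theorem}

Theorem~\ref{thm:thermal} is the thermal result of \cite{Barbier} with explicit
constants. Since $(s_n^2n)^{-1/3}=n^{-1/6}(s_n^4n)^{-1/6}$, Theorem~\ref{thm:total}
gives the bound $C(C_f,K,S)(s_n^4n)^{-1/6}$ of \cite{Barbier}, improved by a factor
$n^{-1/6}$. We claim no priority for the better exponent: balancing it against a
perturbation cost of order $s_n$ gives $n^{-1/5}$, the rate already reached for the
mutual information in \cite{Reeves}.

\section{Proof of overlap concentration}\label{sec:proof}

From now on $s=s_n$ and $\cD=\cD_{n,K}$.

\subsection{Preliminaries: one extra observation}

Fix $\delta>0$ and $v\in\RR^K$ with $\sum_k|v_k|\le1$, so that $\|xv\|^2\le nS^2$
for all $x\in[-S,S]^{n\times K}$. Consider the observation
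\[
W\equiv\sqrt\delta\,Xv+G\in\RR^n\,,
\]
where $G\sim\cN(0,I_n)$ is independent of $(X,\cY)$. It is only a device of the
proof, and the bracket keeps its meaning. Conditioning on $W$ as well as on $\cY$
multiplies the weight of $x$ in \eqref{eq:post} by
\begin{equation}\label{eq:tilt}
\exp\Big(\sqrt\delta\,W^\T xv-\frac\delta2\|xv\|^2\Big)\,.
\end{equation}
Equivalently, it replaces $\lambda$ and $h_i$ by
\[
\lambda'\equiv\lambda+\delta vv^\T\,,\qquad
h_i'\equiv h_i+\sqrt\delta\,W_iv
=\lambda'X_i+\big(\lambda^{1/2}Z_i+\sqrt\delta\,G_iv\big)\,.
\]
Let $F'$ and $m'=\EE[X|\cY,W]$ be the free energy and the posterior mean after this
replacement. The noise vectors in parentheses are i.i.d.\ $\cN(0,\lambda')$ and
independent of $(\theta,X,\widetilde Y)$. Comparing with \eqref{eq:post}, we see that
\begin{equation}\label{eq:law}
(F',m')\ \text{ has the law that $(F,m)$ has in the model with parameter }\lambda'\,.
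\end{equation}
Define the \emph{gain} from the extra observation as
\begin{equation}\label{eq:gain}
\Gamma\equiv\frac1n\EE\big[\|m'v-mv\|^2\,\big|\,\cY\big]
=\frac1n\EE\big[\|m'v\|^2\,\big|\,\cY\big]-\frac1n\|mv\|^2\,.
\end{equation}
The two expressions agree because $\EE[m'|\cY]=m$. Together they show that
$0\le\Gamma\le S^2$.

\begin{lemma}[The gain is small on average]\label{lem:gain}
We have $\PP_\lambda(\lambda'\notin\cD)\le\delta/s$ and
$\EE_\lambda\EE\,\Gamma\le S^2\delta/s$.
\end{lemma}

\begin{proof}
The coordinate $\lambda_{kl}$ is uniform on an interval of length $s$ and is shifted
by $\delta v_kv_l$. Hence
$\PP_\lambda(\lambda'\notin\cD)\le\sum_{k\le l}\delta|v_kv_l|/s\le\delta/s$.

For any positive definite $\lambda$ put
$q(\lambda)\equiv\frac1n\EE\|mv\|^2\in[0,S^2]$. By \eqref{eq:law} and
\eqref{eq:gain}, $\EE\,\Gamma=q(\lambda')-q(\lambda)$. Let
$\cD'\equiv\cD+\delta vv^\T$. The contributions of $\cD\cap\cD'$ cancel below, so
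\[
\EE_\lambda\EE\,\Gamma=\frac1{\Vol(\cD)}\Big(\int_{\cD'}q-\int_{\cD}q\Big)
\le S^2\,\frac{\Vol(\cD'\setminus\cD)}{\Vol(\cD)}
=S^2\,\PP_\lambda(\lambda'\notin\cD)\,.\qedhere
\]
\end{proof}

Let $\Sigma_v$ be the $n\times n$ covariance matrix of $xv$ under the bracket. The
following proposition says that the gain controls both $\Sigma_v$ and the error made
in replacing $v^\T Rv$ by a difference quotient of the free energy.

\begin{proposition}[Two bounds in terms of the gain]\label{prop:key}
For every positive definite $\lambda$, almost surely,
\begin{gather}
\frac1n\|\Sigma_v\|_{\rm op}\le\frac1{n\delta}+\Gamma\,,\label{eq:cov}\\
0\le\frac2\delta\,\EE[F-F'\,|\,\cY]-v^\T Rv\le2\Gamma\,.\label{eq:incr}
\end{gather}
\end{proposition}

Its proof is given in section~\ref{sec:key}. We first use one bound for each theorem.

\subsection{Thermal fluctuations: proof of Theorem~\ref{thm:thermal}}

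Average \eqref{eq:cov}, apply Lemma~\ref{lem:gain} and take
$\delta=S^{-1}\sqrt{s/n}$. This gives
\begin{equation}\label{eq:avcov}
\frac1n\EE_\lambda\EE\|\Sigma_v\|_{\rm op}
\le\frac1{n\delta}+\frac{S^2\delta}{s}=\frac{2S}{\sqrt{sn}}\,.
\end{equation}
The entry $Q_{kl}=\frac1n(Xe_k)^\T(xe_l)$ is linear in $xe_l$, and
$\langle Q_{kl}\rangle=\frac1n(Xe_k)^\T(me_l)$ is linear in $Xe_k$. Therefore, using
\eqref{eq:nishi} in the second line,
\begin{align*}
\big\langle(Q_{kl}-\langle Q_{kl}\rangle)^2\big\rangle
&=\frac1{n^2}(Xe_k)^\T\,\Sigma_{e_l}\,(Xe_k)
\le\frac{S^2}n\|\Sigma_{e_l}\|_{\rm op}\,,\\
\EE\big[(\langle Q_{kl}\rangle-R_{kl})^2\,\big|\,\cY\big]
&=\frac1{n^2}(me_l)^\T\,\Sigma_{e_k}\,(me_l)
\le\frac{S^2}n\|\Sigma_{e_k}\|_{\rm op}\,.
\end{align*}
By \eqref{eq:avcov}, each line has average at most $2S^3/\sqrt{sn}$. Summing the
first over $k,l$ proves \eqref{eq:th1}. Summing both proves \eqref{eq:th2}, since
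$\langle\|Q-R\|_{\rm F}^2\rangle
=\langle\|Q-\langle Q\rangle\|_{\rm F}^2\rangle+\|\langle Q\rangle-R\|_{\rm F}^2$.
\qed

\subsection{Total fluctuations: proof of Theorem~\ref{thm:total}}

By \eqref{eq:QR} and the law of total variance,
\begin{equation}\label{eq:split}
\EE\big\langle\|Q-\EE\langle Q\rangle\|_{\rm F}^2\big\rangle
=\EE\big\langle\|Q-R\|_{\rm F}^2\big\rangle+\sum_{k,l=1}^K\Var R_{kl}\,.
\end{equation}
The first term is covered by \eqref{eq:th2}. Since $R$ is symmetric, the second is
controlled by quadratic forms.

Let $A\equiv\frac2\delta\EE[F-F'|\cY]$. If $\lambda$ and $\lambda'$ both lie in
$\cD$, then Hypothesis~\ref{hyp} and \eqref{eq:law} give $\Var(F-F')\le4C_f/n$.
Conditional expectation does not increase variance, so
$\Var A\le16C_f/(n\delta^2)$. By \eqref{eq:incr} and $\Gamma^2\le S^2\Gamma$,
\[
\Var(v^\T Rv)\le2\Var A+2\,\EE\big[(A-v^\T Rv)^2\big]
\le\frac{32C_f}{n\delta^2}+8S^2\,\EE\,\Gamma\,.
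\]
If $\lambda'\notin\cD$ we use the trivial bound $\Var(v^\T Rv)\le S^4$.
Lemma~\ref{lem:gain} and the choice $\delta=(s/n)^{1/3}$ then yield
\begin{equation}\label{eq:quad}
\EE_\lambda\Var(v^\T Rv)\le\frac{32C_f}{n\delta^2}+\frac{9S^4\delta}s
=\frac{32C_f+9S^4}{(s^2n)^{1/3}}\,.
\end{equation}
The vectors $v_\pm\equiv(e_k\pm e_l)/2$ have $\ell^1$ norm at most $1$, and
$R_{kl}=v_+^\T Rv_+-v_-^\T Rv_-$, also when $k=l$. So $\EE_\lambda\Var R_{kl}$ is at
most four times the right side of \eqref{eq:quad}. Insert this and \eqref{eq:th2}
into the average of \eqref{eq:split}. The theorem follows, because $s\le n$ implies
$(sn)^{-1/2}\le(s^2n)^{-1/3}$. \qed

\section{The two bounds in terms of the gain}\label{sec:key}

It remains to prove Proposition~\ref{prop:key}. Throughout this section the data
$\cY$ are fixed, and $\EE_*\equiv\EE[\,\cdot\,|\cY]$. Put $U\equiv\sqrt\delta\,Xv$,
so that $W=U+G$. By \eqref{eq:nishi}, $U$ is distributed as
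$u\equiv\sqrt\delta\,xv$ is under the bracket. Its means before and after $W$ is
observed are
\[
a\equiv\EE_*U=\sqrt\delta\,mv\,,\qquad b\equiv\EE_*[U|W]=\sqrt\delta\,m'v\,.
\]
In this notation $\|a\|^2=n\delta\,v^\T Rv$ and $\EE_*\|b-a\|^2=n\delta\,\Gamma$.

\subsection{The posterior covariance}

\begin{proof}[Proof of \eqref{eq:cov}]
Let $\xi\in\RR^n$ be a unit vector. The law of total variance for $\xi^\T U$ reads
\[
\delta\,\xi^\T\Sigma_v\,\xi
=\EE_*\big[(\xi^\T U-\xi^\T b)^2\big]+\EE_*\big[(\xi^\T b-\xi^\T a)^2\big]\,.
\]
Among functions of $W$, the conditional mean $\xi^\T b$ is closest to $\xi^\T U$ in
mean square. Comparing it with $\xi^\T W$ bounds the first term by
$\EE_*[(\xi^\T G)^2]=1$. The second term is at most $n\delta\,\Gamma$. Divide by
$n\delta$ and maximize over $\xi$.
\end{proof}

\subsection{The free energy increment}\label{sec:incr}

\begin{proof}[Proof of \eqref{eq:incr}]
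We compare $W=U+G$ with $W_0\equiv a+G$. The logarithm of the ratio of their
densities is
\[
\phi(w)\equiv\ln\frac{\big\langle e^{-\|w-u\|^2/2}\big\rangle}{e^{-\|w-a\|^2/2}}
=\ln\big\langle e^{w^\T u-\|u\|^2/2}\big\rangle-w^\T a+\frac12\|a\|^2\,.
\]
This is a log-Laplace transform plus an affine function, hence convex. It is smooth
and Lipschitz because $u$ is bounded, so the expectations below are finite. Bayes'
rule gives $\nabla\phi(W)=b-a$.

By \eqref{eq:tilt}, $\ln\langle e^{W^\T u-\|u\|^2/2}\rangle=n(F-F')$. As $\EE_*W=a$,
we obtain
\[
\EE_*\phi(W)=n\,\EE_*[F-F']-\frac12\|a\|^2
=\frac{n\delta}2\Big(\frac2\delta\,\EE_*[F-F']-v^\T Rv\Big)\,.
\]
So we must show that $0\le\EE_*\phi(W)\le n\delta\,\Gamma$. Since $e^\phi$ is the
ratio of two positive probability densities,
$\EE_*e^{\phi(W_0)}=\EE_*e^{-\phi(W)}=1$. Jensen's inequality gives
\[
\EE_*\phi(W_0)\le0\le\EE_*\phi(W)\,,
\]
which contains the lower bound. For the upper bound, convexity gives
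\[
\phi(W)\le\phi(W_0)+\nabla\phi(W)^\T(W-W_0)=\phi(W_0)+(b-a)^\T(U-a)\,.
\]
Take expectations, conditioning on $W$ in the last term. The result is
$\EE_*\phi(W)\le\EE_*\|b-a\|^2=n\delta\,\Gamma$.
\end{proof}

\end{document}
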